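\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\Sl}{SL}

\title[Collapsing totally non-negative flag varieties]
{Collapsing totally non-negative flag varieties along half-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rietsch and Williams proved that in the totally non-negative part
$(G/P)_{\geq 0}$ of a flag variety, every cell has a collapsible closure
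and a boundary which is homotopy equivalent to a sphere. We give a short
proof of their theorem. After one vertex is removed, the cells in a cell
closure can be grouped in pairs so that the union of each pair is a
semi-algebraic half-space, and a gradient flow turns each such half-space
into an elementary collapse. The only facts about total positivity that
we use are the parameterizations and closure relations for the cells in
the full flag variety. We need no toric varieties, shellings or manifold
recognition theorems, and we recover along the way that $(G/P)_{\geq 0}$
is a CW complex.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A real matrix is called totally positive if each of its minors is
positive. Lusztig \cite{Lus94,Lus98} showed how to make sense of this
notion in any split reductive group $G$, and he attached to each flag
variety $G/P$ a compact set of real points $(G/P)_{\geq 0}$, its
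\emph{totally non-negative part}. He also proposed a decomposition of
this space into cells. Rietsch proved that the pieces are indeed cells
\cite{Rie99} and determined their closure relations \cite{Rie06}.
Williams \cite{Wil} found that the resulting poset is thin and shellable,
which led her to conjecture that $(G/P)_{\geq 0}$ is a regular CW complex.
Rietsch and Williams then established the following homotopy version of
the conjecture.

\begin{theorem}\cite[Theorem 1.1]{RW10}\label{main}
For every flag variety $G/P$, the closure of each cell of
$(G/P)_{\geq 0}$ is collapsible, and therefore contractible. The boundary
of each $d$-dimensional cell is homotopy equivalent to $S^{d-1}$. In
particular $(G/P)_{\geq 0}$ is contractible, and its boundary has the
homotopy type of a sphere.
\end{theorem}

The purpose of this paper is to give a short and elementary proof of
Theorem \ref{main}. We know of two earlier routes to it. The original one
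starts from the attaching maps of \cite{PSW,RW08}, which are built from
toric varieties by means of the canonical basis and folding. Certain
\emph{good} pairs of cells are shown to be regular for these maps, by
following one-parameter degenerations through sequences of braid moves.
A matching by good pairs is then extracted from Dyer's EL-labeling of
Bruhat order \cite{Dyer} using a theorem of Chari \cite{Chari}, and
finally Forman's discrete Morse theory \cite{Forman} is applied.

The second route is through Williams' conjecture itself, which was proved
by Galashin, Karp and Lam \cite{GKL22}. Bao and He gave another proof,
based on a product structure for the cells \cite{BH1}, and later
simplified the passage from $G/B$ to $G/P$ using cell-like maps
\cite{BH2}. These papers obtain a stronger conclusion, which we do not
reprove. However, they require a local description of each cell closure
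at each of its points, together with shellability and the generalized
Poincar\'e conjecture. There is also an elementary proof, by contractive
flows, that the whole space $(G/P)_{\geq 0}$ is a ball \cite{GKL19}, but
it does not treat the closures of the smaller cells. See \cite{EK} for a
recent comparison of these methods.

Our proof keeps two ideas from \cite{RW10}: we cut a cell closure into
slices along the Schubert cells, and we match the cells of each slice in
good pairs. The main new point is that one does not have to fix attaching
maps beforehand and then study their behavior at infinity. The union of a
good pair is a \emph{half-space}, as a computation with $2\times 2$
matrices shows (Proposition \ref{halfspace}). A general fact about
bounded semi-algebraic maps (Lemma \ref{flow}) then supplies an attaching
map which exhibits the pair as an elementary collapse. On the
combinatorial side, the matching and the order of the collapses both come
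from a single recursion, whose proof needs only the lifting property of
Bruhat order (Proposition \ref{matching}).

From the theory of total positivity we quote two results, Theorems
\ref{param} and \ref{closure}. Both concern the full flag variety, and
both are also part of the background to \cite{RW10}. No result of
\cite{PSW,RW08,RW10,Wil} is used.

\section{Preliminaries on algebraic groups and flag varieties}

In this section we fix notation, which mostly agrees with \cite{RW10}.

\subsection{Pinnings}
Let $G$ be a simply connected semisimple group, split over $\R$. All
varieties are identified with their sets of real points, in the real
topology. Fix opposite Borel subgroups $B^\pm$, with unipotent radicals
$U^\pm$ and simple roots $\alpha_i$ $(i\in I)$, and fix corresponding
homomorphisms $\phi_i:\Sl_2\to G$. Put
\[
x_i(p)=\phi_i\begin{pmatrix}1&p\\0&1\end{pmatrix},\quad
y_i(p)=\phi_i\begin{pmatrix}1&0\\p&1\end{pmatrix},\quad
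\dot s_i=\phi_i\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
The Weyl group $W$ has simple reflections $s_i$, length function $\ell$,
longest element $w_0$ and Bruhat order $\leq$. If $s_{i_1}\cdots s_{i_m}$
is a reduced expression for $w$, we set
$\dot w=\dot s_{i_1}\cdots\dot s_{i_m}$.

We will use the subword property of Bruhat order, and the
\emph{lifting property} \cite[Section 2.2]{BB}: if $s$ is a simple
reflection, $u<us$ and $w<ws$, then
\begin{equation}\label{lifting}
u\leq w\iff u\leq ws\iff us\leq ws.
\end{equation}
Consequently the map $v\mapsto\min(v,vs)$ is order-preserving. By
symmetry, so is $v\mapsto\min(v,sv)$.

\subsection{Flag varieties}\label{flags}
Let $\B=G/B^+$, and write $g\cdot B^+$ for the point defined by $g\in G$.
The Bruhat cell $B^+\dot w\cdot B^+$ is isomorphic to
$U^+\cap\dot wU^-\dot w^{-1}$ via the orbit map. This has two standard
consequences.
\begin{enumerate}
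\item[(B1)] If $s_iz>z$, that is, $z^{-1}\alpha_i>0$, then $\phi_i$ sends
upper triangular matrices into the stabilizer of $\dot z\cdot B^+$, and
$p\mapsto x_i(p)\dot s_i\dot z\cdot B^+$ is a homeomorphism from $\R$ onto
its image.
\item[(B2)] If $w=w_1w_2$ and $\ell(w)=\ell(w_1)+\ell(w_2)$, there is a
continuous \emph{reduction map}
$B^+\dot w\cdot B^+\to B^+\dot w_1\cdot B^+$, which sends
$g_1g_2\cdot B^+$ to $g_1\cdot B^+$ whenever $g_1\in B^+\dot w_1B^+$ and
$g_2\in B^+\dot w_2B^+$. See \cite[Section 4.3]{MR}.
\end{enumerate}

Fix $J\subset I$. Let $P_J\supset B^+$ and $W_J$ be the corresponding
parabolic subgroups, let $W^J$ be the set of minimal representatives for
$W/W_J$, and let $\pi:\B\to\PP^J=G/P_J$ be the projection. The variety
$\PP^J$ is the disjoint union of the Schubert cells
$C_y=B^+\dot y\cdot P_J$ for $y\in W^J$, and $\overline{C_y}\setminus C_y$
is a union of Schubert cells $C_{y'}$ with $\ell(y')<\ell(y)$. For
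$b\in yW_J$ the projection maps $B^+\dot b\cdot B^+$ onto $C_y$, and for
$b=y$ it does so isomorphically.

We regard $\PP^J$ as a compact, smooth, semi-algebraic submanifold of
some $\R^N$. For instance, one can embed it in a projective space and
replace each line by the orthogonal projection onto that line.

\section{Total positivity for flag varieties}

In this section we state the two results on $\B_{\geq 0}$ that we need,
and read off from them the cell decomposition of $(G/P_J)_{\geq 0}$.

\subsection{The cells of $\B_{\geq 0}$}
Let $U^-_{\geq 0}$ be the semigroup generated by the elements $y_i(t)$
with $t\geq 0$. Lusztig defined $\B_{\geq 0}$ as the closure of
$U^-_{\geq 0}\cdot B^+$ in $\B$. It is the disjoint union of the sets
\[
\RR_{v,w;>0}=\B_{\geq 0}\cap (B^+\dot w\cdot B^+)\cap(B^-\dot v\cdot B^+),
\qquad v\leq w.
\]

Let $\mathbf w=(i_1,\dots,i_m)$ be a reduced expression for $w$. For
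$v\leq w$, define $v_{(m)},\dots,v_{(0)}$ by
\[
v_{(m)}=v,\qquad v_{(k-1)}=\min\bigl(v_{(k)},\,v_{(k)}s_{i_k}\bigr).
\]
Each map $v\mapsto v_{(k)}$ is order-preserving, so
$v_{(k)}\leq w_{(k)}=s_{i_1}\cdots s_{i_k}$, and in particular
$v_{(0)}=1$. The set $\mathbf v_+=\{k\mid v_{(k-1)}\neq v_{(k)}\}$ is the
\emph{positive subexpression} for $v$ in $\mathbf w$. Observe that
$\mathbf v_+\cap\{1,\dots,k\}$ is the positive subexpression for $v_{(k)}$
in $(i_1,\dots,i_k)$.

\begin{theorem}\cite[Theorem 11.3]{MR}\label{param}
Put $g_k=\dot s_{i_k}$ for $k\in\mathbf v_+$, and $g_k=y_{i_k}(t_k)$ for
$k\notin\mathbf v_+$. Then
$(t_k)_{k\notin\mathbf v_+}\mapsto g_1\cdots g_m\cdot B^+$ is a
homeomorphism from $\R_{>0}^{\ell(w)-\ell(v)}$ onto $\RR_{v,w;>0}$.
\end{theorem}

\begin{theorem}\cite[Theorem 4.1]{Rie06}\label{closure}
For $x\leq w$, the closure of $\RR_{x,w;>0}$ is the union of the cells
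$\RR_{a,b;>0}$ with $x\leq a\leq b\leq w$.
\end{theorem}

\subsection{The cells of $(G/P_J)_{\geq 0}$}
By definition $(G/P_J)_{\geq 0}=\pi(\B_{\geq 0})$. Its cells are
\[
\PP^J_{v,y;>0}=\pi(\RR_{v,y;>0})\subset C_y,\qquad y\in W^J,\quad v\leq y.
\]
They are pairwise disjoint, and $\pi$ maps $\RR_{v,y;>0}$ homeomorphically
onto $\PP^J_{v,y;>0}$. In \cite{RW10} the cells are indexed by triples;
the triple $(x,u,y)$ there corresponds to our pair $(xu^{-1},y)$.

\begin{lemma}\label{project}
Let $y\in W^J$, $b\in yW_J$ and $a\leq b$. Then
$\pi(\RR_{a,b;>0})=\PP^J_{v,y;>0}$ for some $v\in aW_J$ with $v\leq y$.
This cell has dimension at most $\ell(b)-\ell(a)$.
\end{lemma}

\begin{proof}
Take a reduced expression for $b$ which begins with one for $y$. Its
remaining letters belong to $J$, so in Theorem \ref{param} the factors
$g_k$ with $k>\ell(y)$ lie in $P_J$. Deleting them leaves the
parameterization of $\RR_{v,y;>0}$, where $v=a_{(\ell(y))}$.
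\end{proof}

Since $\B$ is compact, $\pi$ commutes with taking closures. Thus for all
$x\leq w$ in $W$ we have
\begin{equation}\label{projclosure}
\overline{\pi(\RR_{x,w;>0})}=\bigcup_{x\leq a\leq b\leq w}\pi(\RR_{a,b;>0}).
\end{equation}
Together with Lemma \ref{project}, this shows that the \emph{boundary}
$\bd(\tau)=\overline\tau\setminus\tau$ of a cell $\tau$ is a union of cells
of smaller dimension. Taking $x=1$ and $w=w_0$, it also shows that
$(G/P_J)_{\geq 0}$ is the closure of a single cell.

\section{$(G/P)_{\geq 0}$ as a CW complex: attaching maps using a gradient flow}

In this section we show that a bounded semi-algebraic parameterization
can always be adjusted so that it extends to a closed ball.

Let $\widehat\R^d$ be the closed ball obtained from $\R^d$ by adding one
point at infinity to each ray from the origin. Let
$H=\{\xi\in\R^d\mid\xi_d\geq 0\}$, and identify $\partial H$ with
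$\R^{d-1}$. The closure $\widehat H$ of $H$ in $\widehat\R^d$ is a closed
half-ball. Its boundary sphere is the union of the flat face
$\widehat\R^{d-1}$ and the closed hemisphere $\widehat H\setminus H$.

We need two basic facts about semi-algebraic sets
\cite[Chapters 3, 6 and 7]{vdD}. First, a semi-algebraic family of
non-empty sets has a semi-algebraic choice function. Second, a
semi-algebraic function of one real variable is $C^1$ and weakly monotone
for all sufficiently large values of the variable. The proof below is a
version of \L ojasiewicz's argument that gradient trajectories have finite
length \cite{Loj}. The device of comparing all trajectories with one
semi-algebraic curve comes from \cite{Kur,DK}; see also \cite{CG} for
related constructions of mapping cylinder neighborhoods.

\begin{lemma}\label{flow}
Let $d\geq 1$, and let $F:\R^d\to\R^N$ be bounded, smooth and
semi-algebraic. Then there is a homeomorphism $h$ of $\R^d$ such that
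$F\circ h$ extends to a continuous map $\Phi:\widehat\R^d\to\R^N$. If $F$
is an even function of $\xi_d$, we can arrange that $h(H)=H$ and
$h(\partial H)=\partial H$.
\end{lemma}

\begin{proof}
The map $\Gamma(\xi)=\bigl(F(\xi),\,\xi/\sqrt{1+|\xi|^2}\bigr)$ is a
bounded semi-algebraic immersion. Give $\R^d$ the Riemannian metric
$\|X\|=|d\Gamma(X)|$. Let $r(\xi)=|\xi|$ be the Euclidean norm, and on
$\R^d\setminus\{0\}$ put $V=\nabla r/\|\nabla r\|^2$, where the gradient
is taken in the new metric. This vector field is smooth and
semi-algebraic, and $V(\xi)$ is the shortest tangent vector $X$ at $\xi$
with $dr(X)=1$. We claim that the continuous function
$\mu(\rho)=\max_{|\xi|=\rho}\|V(\xi)\|$ satisfies
\begin{equation}\label{finite}
\int_1^\infty\mu(\rho)\,d\rho<\infty.
\end{equation}
Indeed, choose a semi-algebraic map $\gamma:[1,\infty)\to\R^d$ with
$|\gamma(\rho)|=\rho$ and $\|V(\gamma(\rho))\|=\mu(\rho)$. For large
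$\rho$ the curve $\gamma$ is $C^1$, and each coordinate
$\Gamma_j\circ\gamma$ is monotone and bounded. Since $dr(\gamma')=1$, we
get
\[
\mu(\rho)\leq\|\gamma'(\rho)\|\leq\sum_j|(\Gamma_j\circ\gamma)'(\rho)|,
\]
and the right hand side is integrable at infinity.

The function $r$ grows with unit speed along $V$, so the flow of $V$ for
time $\rho-1$ carries the unit sphere diffeomorphically onto the sphere
of radius $\rho$. Let $h$ be the identity on the unit ball, and for
$|\theta|=1$ and $\rho\geq 1$ let $h(\rho\theta)$ be the image of $\theta$
under this flow. Then $h$ is a homeomorphism, and
\[
\Bigl|\frac{\partial}{\partial\rho}F(h(\rho\theta))\Bigr|
\leq\|V(h(\rho\theta))\|\leq\mu(\rho).
\]
By \eqref{finite}, $F(h(\rho\theta))$ converges uniformly in $\theta$ as
$\rho\to\infty$. This gives the extension $\Phi$.

If $F$ is even in $\xi_d$, then the reflection in $\partial H$ preserves
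both the metric and $r$, so it commutes with $h$. Hence
$h(\partial H)=\partial H$. As $h$ is the identity near $0$, it also
preserves each side of $\partial H$.
\end{proof}

Now let $A$ be one of $\R^d$, $H$ or $\partial H$, with closure
$\widehat A$ in $\widehat\R^d$. If $h(A)=A$ and $F|_A$ is a homeomorphism
onto its image, then
\begin{equation}\label{remainder}
\Phi(\widehat A\setminus A)\subset\overline{F(A)}\setminus F(A).
\end{equation}
This is because a sequence in $A$ whose image under $F\circ h$ converges
in $F(A)$ must itself converge in $A$.

As in \cite{RW10}, an \emph{attaching map} for a cell $\tau$ is a
continuous map from a closed ball which takes the interior
homeomorphically onto $\tau$, and the boundary sphere into cells of
smaller dimension. We obtain a new proof of the main result of
\cite{RW08}.

\begin{corollary}\label{CW}
The cell decomposition of $(G/P_J)_{\geq 0}$ is a CW complex.
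\end{corollary}

\begin{proof}
The function $\varepsilon(\xi)=\xi+\sqrt{1+\xi^2}$ is a semi-algebraic
diffeomorphism $\R\to\R_{>0}$. Substituting it for each parameter in
Theorem \ref{param} and applying $\pi$, we get a smooth semi-algebraic
homeomorphism $F$ from $\R^d$ onto a given cell of dimension $d\geq 1$.
By \eqref{remainder}, the map $\Phi$ of Lemma \ref{flow} is an attaching
map for this cell.
\end{proof}

\section{Good pairs of cells and a collapsing criterion}

In this section we prove that a good pair of cells can be removed by an
elementary collapse. We first recall what this means for a CW complex
which is not assumed to be regular.

\begin{definition}\cite[\S 4]{Cohen}\label{collapse}
Let $L$ be a subcomplex of a finite CW complex $K$, such that
$K\setminus L$ consists of a $d$-cell $\tau$ and a $(d-1)$-cell $\sigma$.
There is an \emph{elementary collapse} from $K$ to $L$ if $\tau$ has an
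attaching map $\Phi:\widehat H\to K$ which restricts on the flat face to
an attaching map for $\sigma$, and which sends the hemisphere
$\widehat H\setminus H$ into $L$. A complex is \emph{collapsible} if a
sequence of elementary collapses reduces it to a vertex.
\end{definition}

In this situation $\sigma$ is a regular face of $\tau$ with respect to
$\Phi$, in the sense of \cite[Definition 1.1]{Forman}. A deformation
retraction of the half-ball onto its hemisphere induces one of $K$ onto
$L$, so collapsible complexes are contractible.

The next definition is taken from \cite[Theorem 5.6]{RW10}.

\begin{definition}
Fix a reduced expression $\mathbf w=(i_1,\dots,i_m)$ for $w$. A pair
$(v,v')$ of elements below $w$ is \emph{good} if, for some $k$, we have
$\mathbf v'_+=\mathbf v_+\sqcup\{k\}$ and
$\{k+1,\dots,m\}\subset\mathbf v_+$.
\end{definition}

\begin{proposition}\label{halfspace}
Let $w\in W^J$, and let $(v,v')$ be good for some reduced expression of
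$w$. Put $\tau=\PP^J_{v,w;>0}$, $\sigma=\PP^J_{v',w;>0}$ and $d=\dim\tau$.
Then there is a smooth semi-algebraic map
$\psi:\R_{>0}^{d-1}\times\R\to\PP^J$ which takes
$\R_{>0}^{d-1}\times\R_{\geq 0}$ homeomorphically onto $\sigma\cup\tau$,
and takes $\R_{>0}^{d-1}\times\{0\}$ onto $\sigma$.
\end{proposition}

\begin{proof}
Put $i=i_k$ and $z=s_{i_{k+1}}\cdots s_{i_m}$, so that $s_iz>z$. The
parameterizations of $\RR_{v,w;>0}$ and $\RR_{v',w;>0}$ have the form
\[
g(\mathbf t)\,y_i(t_k)\,\dot z\cdot B^+\qquad\text{and}\qquad
g(\mathbf t)\,\dot s_i\dot z\cdot B^+,
\]
with the same factor $g(\mathbf t)=g_1\cdots g_{k-1}$, where
$\mathbf t\in\R_{>0}^{d-1}$. Define
\[
\tilde\psi(\mathbf t,p)=g(\mathbf t)\,x_i(p)\,\dot s_i\dot z\cdot B^+
\ \in\ B^+\dot w\cdot B^+.
\]
For $p=0$ this parameterizes $\RR_{v',w;>0}$. For $p>0$ we have
\[
\begin{pmatrix}1&p\\0&1\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix}
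=\begin{pmatrix}1&0\\1/p&1\end{pmatrix}
\begin{pmatrix}p&-1\\0&1/p\end{pmatrix},
\]
so (B1) gives
$\tilde\psi(\mathbf t,p)=g(\mathbf t)\,y_i(1/p)\,\dot z\cdot B^+$. This
parameterizes $\RR_{v,w;>0}$.

It remains to recover $(\mathbf t,p)$ continuously from
$\tilde\psi(\mathbf t,p)$. The reduction map (B2) for
$w=w_{(k-1)}\cdot s_iz$ sends this point to $g(\mathbf t)\cdot B^+$. That
determines $\mathbf t$ continuously, by Theorem \ref{param} for
$v_{(k-1)}\leq w_{(k-1)}$. Then
$g(\mathbf t)^{-1}\tilde\psi(\mathbf t,p)=x_i(p)\dot s_i\dot z\cdot B^+$
determines $p$ continuously, by (B1). Since $\pi$ maps
$B^+\dot w\cdot B^+$ isomorphically onto $C_w$, we may take
$\psi=\pi\circ\tilde\psi$.
\end{proof}

\begin{corollary}\label{criterion}
Let $L\subset K$ be closed unions of cells of $(G/P_J)_{\geq 0}$, and
suppose that $K\setminus L=\sigma\cup\tau$ with $\sigma$ and $\tau$ as in
Proposition \ref{halfspace}. Then there is an elementary collapse from
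$K$ to $L$.
\end{corollary}

\begin{proof}
With $\varepsilon$ as in the proof of Corollary \ref{CW}, put
\[
F(\xi)=\psi\bigl(\varepsilon(\xi_1),\dots,\varepsilon(\xi_{d-1}),\xi_d^2\bigr).
\]
This map is bounded, smooth, semi-algebraic and even in $\xi_d$, and it
restricts to a homeomorphism of pairs
$(H,\partial H)\to(\sigma\cup\tau,\sigma)$. Let $\Phi$ be given by Lemma
\ref{flow}, with $h$ preserving $H$ and $\partial H$. By
\eqref{remainder}, $\Phi$ sends the hemisphere $\widehat H\setminus H$
into $\overline\tau\setminus(\sigma\cup\tau)\subset L$, and it sends the
boundary of the flat face into $\bd(\sigma)$. So $\Phi|_{\widehat H}$
satisfies Definition \ref{collapse}.
\end{proof}

\section{The Bruhat order and good pairs}

In this section we partition a Bruhat interval into good pairs. Our tool
is the downward Demazure product. The first two lemmas are known, see
\cite[Lemma 1]{He} and \cite{Deo}, and we include their short proofs.

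\begin{lemma}\label{delta}
For $x,u\in W$, the set $\{a^{-1}x\mid a\leq u\}$ has a least element
$\delta_x(u)$. The map $\delta_x$ is order-reversing, and if $s$ is a
simple reflection with $u<us$, then
\begin{equation}\label{recursion}
\delta_x(us)=\min\bigl(\delta_x(u),\,s\,\delta_x(u)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Call the set $A(u)$. We have $A(1)=\{x\}$, and $A(us)=A(u)\cup sA(u)$ if
$u<us$, by the subword property. Since $c\mapsto\min(c,sc)$ is
order-preserving, existence and \eqref{recursion} follow by induction on
$\ell(u)$. Finally, $u\leq u'$ implies $A(u)\subset A(u')$.
\end{proof}

\begin{lemma}\label{coset}
If the set $\{b\in yW_J\mid b\leq w\}$ is non-empty, then it has a
greatest element.
\end{lemma}

\begin{proof}
Left multiplication by $w_0$ reverses Bruhat order and permutes the
cosets. So it suffices to show that a non-empty set of the form
$\{b\in yW_J\mid b\geq x\}$, with $y\in W^J$, has a least element. Let
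$q\in W_J$. Since $\ell(yq)=\ell(y)+\ell(q)$, the subword property shows
that $x\leq yq$ if and only if $a^{-1}x\leq q$ for some $a\leq y$, that
is, if and only if $\delta_x(y)\leq q$. If such a $q$ exists, then
$\delta_x(y)\in W_J$, and $y\,\delta_x(y)$ is the least element.
\end{proof}

\begin{proposition}\label{matching}
Let $x<w$, and fix a reduced expression $(i_1,\dots,i_m)$ for $w$. Then
$[x,w]$ can be partitioned into good pairs. Moreover, the pairs can be
listed so that the union of any initial segment of the list is an upper
set of $[x,w]$.
\end{proposition}

\begin{proof}
Write $\delta=\delta_x$. For $0\leq k\leq m$, put
$z_k=s_{i_{k+1}}\cdots s_{i_m}$ and
\[
D_k=\{u\leq w_{(k)}\mid\delta(u)=z_k\}.
\]
Since $\delta(u)=1$ exactly when $x\leq u$, we have $D_m=[x,w]$. Since
$\delta(1)=x\neq w$, we have $D_0=\emptyset$.

Let $1\leq k\leq m$ and $s=s_{i_k}$, so that $z_k<sz_k=z_{k-1}$. Put
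$E_k=\{u\in D_k\mid u<us\}$. We claim that
\begin{equation}\label{split}
D_k=E_k\sqcup E_ks\sqcup D_{k-1}s,
\quad\text{and}\quad u<us\ \text{ for all }u\in D_{k-1}.
\end{equation}
To see this, consider any $u\in W$ with $u<us$. By \eqref{lifting}, the
conditions $us\leq w_{(k)}$, $u\leq w_{(k)}$ and $u\leq w_{(k-1)}$ are
equivalent. By \eqref{recursion}, $\delta(us)=z_k$ if and only if
$\delta(u)\in\{z_k,z_{k-1}\}$. Hence $us\in D_k$ if and only if $u$ lies
in one of the disjoint sets $E_k$ and $D_{k-1}$. Also $us\notin D_{k-1}$,
because \eqref{recursion} gives $s\,\delta(us)>\delta(us)$, whereas
$sz_{k-1}<z_{k-1}$. This proves the claim.

Multiplying \eqref{split} on the right by $z_k$ and iterating, we obtain
\[
[x,w]=\bigsqcup_{k=1}^m\ \bigsqcup_{u\in E_k}\{uz_k,\ us_{i_k}z_k\}.
\]
We give the displayed pair the label $(k,u)$. For $c\in D_k$, it follows
from \eqref{split} that the elements $cs_{i_{k+1}}\cdots s_{i_j}$, for
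$j=k,\dots,m$, form an increasing sequence whose $j$-th term lies in
$D_j$. Apply this to $c=u$ and to $c=us_{i_k}$. We find that each member
$v$ of the pair $(k,u)$ satisfies
\begin{equation}\label{label}
\{k+1,\dots,m\}\subset\mathbf v_+,\qquad
v_{(j)}\in D_j\ \text{ for }j\geq k,\qquad v_{(k-1)}=u.
\end{equation}
Moreover $v_{(k)}$ equals $u$ for one member and $us_{i_k}$ for the other.
So the pair is good.

List the pairs by decreasing $k$, and for fixed $k$ by weakly decreasing
$\ell(u)$. Suppose that $a\leq b$ in $[x,w]$, where $a$ and $b$ belong to
the pairs labeled $(k,u)$ and $(k',u')$ respectively. Then
$u=a_{(k-1)}\leq b_{(k-1)}$. If $k'<k$, then $b_{(k-1)}\in D_{k-1}$ by
\eqref{label}, and so
\[
z_{k-1}=\delta(b_{(k-1)})\leq\delta(u)=z_k,
\]
which is false. Thus $k'\geq k$, and if $k'=k$ then $u'=b_{(k-1)}\geq u$.
In either case the pair containing $b$ is listed no later than the pair
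containing $a$.
\end{proof}

\begin{remark}
Each element has at most one good partner above it, so the good pairs are
the edges of a forest, and a partition into good pairs is unique. Our
matching is therefore the one in \cite[Proposition 9.5]{RW10}. Jones
\cite{Jones} described it in terms of masks, extending an argument of
Verma, and Bao and He \cite{BH2} described it in terms of reflection
orders. Our contribution here is only the short derivation from
\eqref{split}.
\end{remark}

\section{Collapses and the proof of contractibility}

In this section we fix a cell $\tau=\PP^J_{x,w;>0}$ and its closure $K$,
and we build $K$ from a vertex by adding one good pair at a time. We
begin by showing that each slice $K\cap C_y$ is indexed by a Bruhat
interval. Since $y\in W^J$ is the only element of $yW_J$ which is
$\leq y$, a special case of \eqref{projclosure} is
\begin{equation}\label{topslice}
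\overline{\PP^J_{v,y;>0}}\cap C_y=\bigsqcup_{v\leq v'\leq y}\PP^J_{v',y;>0}.
\end{equation}

\begin{lemma}\label{slice}
Let $y\in W^J$, and suppose that $K\cap C_y\neq\emptyset$. Then there is
an element $x(y)\in xW_J$ with $x(y)\leq y$ such that
\[
K\cap C_y=\bigsqcup_{x(y)\leq v\leq y}\PP^J_{v,y;>0}.
\]
\end{lemma}

\begin{proof}
By \eqref{projclosure}, $K\cap C_y$ is the union of the sets
$\pi(\RR_{a,b;>0})$ with $x\leq a\leq b\leq w$ and $b\in yW_J$. Let $c$ be
the greatest element of $yW_J$ which is $\leq w$, as in Lemma
\ref{coset}. Then $x\leq c$, and the condition $b\leq w$ may be replaced
by $b\leq c$. Using \eqref{projclosure} again, we get
$K\cap C_y=\overline{\pi(\RR_{x,c;>0})}\cap C_y$. By Lemma \ref{project},
$\pi(\RR_{x,c;>0})=\PP^J_{x(y),y;>0}$ for some $x(y)\in xW_J$ with
$x(y)\leq y$. Now apply \eqref{topslice}.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{main}]
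Let $x^J$ be the minimal element of $xW_J$. The slice $K\cap C_{x^J}$ is
non-empty, since it contains $\pi(\RR_{x,x;>0})$. For each non-empty slice
$K\cap C_y$, Lemma \ref{slice} gives $x^J\leq x(y)\leq y$. Hence the slice
for $y=x^J$ is a single vertex, which we call $K_0$. For every other
non-empty slice we have $\ell(y)>\ell(x^J)$, and also $x(y)<y$, because
$x(y)$ and $y$ lie in different cosets.

Add these other slices to $K_0$ in order of weakly increasing $\ell(y)$.
Within each slice, add the cells two at a time, following the list of
good pairs which Proposition \ref{matching} provides for $[x(y),y]$. This
produces unions of cells
\[
K_0\subset K_1\subset\dots\subset K_n=K.
\]
Each $K_j$ is closed. Indeed, consider the closure of one of its cells
$\PP^J_{v,y;>0}$. The part outside $C_y$ lies in slices $K\cap C_{y'}$
with $\ell(y')<\ell(y)$, and these have been added in full. The part
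inside $C_y$ is given by \eqref{topslice}, and it lies in $K_j$ because
the cells of $K_j\cap C_y$ are indexed by an upper set. By Corollary
\ref{criterion}, there is an elementary collapse from each $K_j$ to
$K_{j-1}$. So every $K_j$ is collapsible, and in particular $K$ is
collapsible and contractible.

Let $d=\dim\tau$. If $d=0$, then $\bd(\tau)$ is the empty sphere $S^{-1}$.
Otherwise $n\geq 1$. The closed set $K_{n-1}$ is a proper subset of
$K=\overline\tau$, so it does not contain $\tau$. The last pair therefore
consists of $\tau$ and a cell $\sigma$ of dimension $d-1$, and
$\bd(\tau)=K_{n-1}\sqcup\sigma$. Taking the quotient by a contractible
subcomplex is a homotopy equivalence \cite[Proposition 0.17]{Hat}, so
\[
\bd(\tau)\simeq\bd(\tau)/K_{n-1}\cong S^{d-1}.
\]
The last assertion of the theorem follows because $(G/P_J)_{\geq 0}$ is
itself the closure of a cell.
\end{proof}

\begin{remark}
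When $J\neq\emptyset$, the endpoint $x(y)$ can depend on $y$. Take
$G=\Sl_3$ and $J=\{2\}$, so that $\PP^J$ is the projective plane. The cell
$\PP^J_{s_2,s_2s_1;>0}$ consists of the points $[1:0:t]$ with $t>0$, and
its closure contains $[1:0:0]=\PP^J_{1,1;>0}$. Here $x(s_2s_1)=s_2$, while
$x(1)=1$. In the arXiv version of \cite{RW10}, the proof of Theorem 9.4
uses the same lower endpoint for all slices. Lemma \ref{slice} supplies
the adjustment which is needed at that step.
\end{remark}

\end{document}
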